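\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}

\title{Continuous Unital Dilations by Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaebler proved that every CP$_0$-semigroup on a separable W$^*$-algebra has a unital strong dilation to an E$_0$-semigroup on a separable W$^*$-algebra. We give a short, self-contained proof. The dilating semigroup is translation on an algebra of operator-valued functions on the half-line, so it is normal and continuous from the outset. A single tensor product then makes the embedding unital. The argument needs no free products, Hilbert modules, product systems, or continuity theorems for semigroups.
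\end{abstract}

\maketitle

\section*{Preface: Background and Terminology}

A W$^*$-algebra is \textbf{separable} if it has separable predual, or equivalently if it can be realized as a von Neumann algebra on a separable Hilbert space. \textbf{Normal} means ultraweakly continuous. Units are written $\one$, the closed unit ball of $A$ is $A_1$, and inner products are linear in the second variable. We assume only first facts about Hilbert spaces and operator algebras, chiefly the following (see \cite{Takesaki}).
\begin{itemize}
\item The unit ball of a von Neumann algebra $A$ is ultraweakly compact, and is metrizable if $A$ is separable. On it the ultraweak and weak operator topologies agree. A linear map between von Neumann algebras is normal once it is ultraweakly continuous on the unit ball.
\item \textbf{Kaplansky's theorem}: the unit ball of a weakly dense *-subalgebra of $A$ is weakly dense in $A_1$.
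\item A unital C$^*$-algebra is the linear span of its unitaries.
\item Normal completely positive maps have a normal completely positive tensor product, which is a *-homomorphism if both factors are. Product functionals span a norm-dense subspace of $(A\wot B)_*$.
\end{itemize}

\section{Introduction}

\subsection{Semigroups and Dilations}
Our terminology follows \cite{GaeblerThesis}.

\begin{definition}
A \textbf{CP$_0$-semigroup} on a W$^*$-algebra $\AAA$ is a family $\{\phi_t\}_{t\ge0}$ of normal unital completely positive maps $\AAA\to\AAA$ such that $\phi_0=\id$, $\phi_s\circ\phi_t=\phi_{s+t}$, and $t\mapsto\phi_t(a)$ is ultraweakly continuous for each $a\in\AAA$. It is an \textbf{E$_0$-semigroup} if the $\phi_t$ are *-endomorphisms.
\end{definition}

\begin{definition}
A \textbf{strong E$_0$-dilation} of $(\AAA,\{\phi_t\})$ is a tuple $(\Aa,i,\E,\{\sigma_t\})$ consisting of a W$^*$-algebra $\Aa$, a normal *-homomorphism $i:\AAA\to\Aa$, a normal unital completely positive map $\E:\Aa\to\AAA$, and an E$_0$-semigroup $\{\sigma_t\}$ on $\Aa$, such that
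\[
\E\circ i=\id_\AAA \qquad\text{and}\qquad \E\circ\sigma_t=\phi_t\circ\E \quad (t\ge0).
\]
The dilation is \textbf{unital} if $i(\one)=\one$.
\end{definition}

These identities force $i$ to be injective and give $\phi_t=\E\circ\sigma_t\circ i$. We call $i$ the \textbf{embedding} and $\E$ the \textbf{retraction}.

\subsection{Motivation}
The following example is not used in the proofs, but it contains their main idea.

\begin{example}\label{exclassical}
Consider a classical Markov process with transition semigroup $\{P_t\}$ and path shifts $\{\lambda_t\}$. For a bounded function $F$ of the path, let $\E F$ be its expectation, regarded as a function of the starting point. The continuity of $F\circ\lambda_t$ in $t$ is a delicate matter. Suppose, however, that we replace $F$ by its whole orbit $s\mapsto F\circ\lambda_s$, taken modulo null sets of $s$. The shift then becomes translation in $s$, and translation is weak-* continuous on bounded measurable functions, however irregular. In doing this we lose the value of the orbit at $s=0$, but we do not lose $\E F$. Indeed, the Markov property gives $\E(F\circ\lambda_s)=P_s(\E F)$, and the averages of this function over $[0,\epsilon]$ tend to $\E F$.
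\end{example}

\subsection{Survey of Earlier Results}
Dilations in which $i(\AAA)$ is a corner of $\Aa$ were constructed for $\AAA=B(H)$ by Bhat \cite{Bhat} and SeLegue \cite{SeLegue}. For general $\AAA$ they were constructed by Bhat and Skeide \cite{BhatSkeide} and by Muhly and Solel \cite{MuhlySolel}, using product systems of Hilbert modules, and by Arveson \cite[Chapter 8]{Arveson}, using moment polynomials. As Markiewicz and Shalit point out, all five proofs depend on the point-strong continuity of $\{\phi_t\}$, which is the main theorem of \cite{MarkiewiczShalit}.

Sauvageot \cite{Sauvageot} obtained unital C$^*$-dilations from a variant of the free product. Gaebler \cite{GaeblerThesis,GaeblerMemoir,GaeblerJFA} developed this into the theorem that a CP$_0$-semigroup on a separable W$^*$-algebra has a unital strong E$_0$-dilation on a separable W$^*$-algebra. The proof in \cite{GaeblerThesis} builds an inductive system of Sauvageot products and analyzes its moments. It then extends the endomorphisms to a weak closure, deduces continuity for $t>0$ from measurability, and passes to a quotient to obtain continuity at $t=0$.

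We prove Gaebler's theorem (Theorem \ref{thmmain}) without using any of these results. Section \ref{secflow} is known material, proved here in full. The flow is that of Bhat and Parthasarathy \cite{BP94,BP95}, and Lemma \ref{lemmoments} is a weak form of their moment computation (see also \cite[Chapter 8]{Arveson}). Right continuity and approximation by rational times are familiar tools in this subject; compare \cite{MuhlySolel,Shalit,GaeblerThesis}.

The simplification comes from the two sections that follow it.
\begin{itemize}
\item Section \ref{seccontinuous} carries out the plan of Example \ref{exclassical}. No endomorphism has to be constructed, extended, or proved continuous. Turning an action into translation is the idea behind the regular representation of a crossed product; compare also \cite{ArvesonKishimoto}, where a given E$_0$-semigroup is extended to a group.
\item Section \ref{secunital} shows that any strong E$_0$-dilation can be made unital in a few lines. Shalit and Skeide \cite[Introduction]{ShalitSkeide} remark that corner dilations can often be promoted to unital ones, for instance for spatial semigroups, where one even gets a Hudson--Parthasarathy dilation \cite{Skeide}.
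\end{itemize}
I have not seen either step used for this purpose, although the second is simple enough that it may be folklore.

From now on we fix a von Neumann algebra $\AAA$ on a separable Hilbert space $H$, and a CP$_0$-semigroup $\{\phi_t\}$ on $\AAA$.

\section{The Weak Markov Flow}\label{secflow}

\subsection{Construction}
We begin with a noncommutative counterpart of the random variables $f(X_t)$ of a Markov process $\{X_t\}$.

\begin{proposition}[Bhat--Parthasarathy]\label{propflow}
There exist a Hilbert space $K\supset H$ and normal *-homomorphisms $j_t:\AAA\to B(K)$, $t\ge0$, with the following properties, where $p_t=j_t(\one)$.
\begin{enumerate}
\item $j_0(a)=a\oplus0$ on $K=H\oplus H^\perp$.
\item For $s\le t$ and $a\in\AAA$,
\begin{equation}\label{eqnmarkov}
p_s\,j_t(a)\,p_s=j_s(\phi_{t-s}(a)).
\end{equation}
In particular, taking $a=\one$, we have $p_s\le p_t$.
\item The vectors $j_{t_n}(a_n)\cdots j_{t_0}(a_0)h$, with $0=t_0<\dots<t_n$, $a_k\in\AAA$ and $h\in H$, are total in $K$.
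\end{enumerate}
\end{proposition}

\begin{proof}
Let $\WW$ be the set of functions $u:[0,\infty)\to\AAA$ which equal $\one$ off a finite set, and let $\WW_t$ consist of those which equal $\one$ on $(t,\infty)$. Given $u,v\in\WW$, choose times $0=t_0<\dots<t_n$ off which both equal $\one$. Write $u_k=u(t_k)$ and $v_k=v(t_k)$, and put
\begin{equation}\label{eqnkernel}
\kappa(u,v)=u_0^*\,\phi_{t_1-t_0}\Big(u_1^*\,\phi_{t_2-t_1}\big(\cdots\phi_{t_n-t_{n-1}}(u_n^*v_n)\cdots\big)v_1\Big)v_0 .
\end{equation}
Inserting an extra time does not change the value, because $\{\phi_t\}$ is a semigroup of unital maps. So $\kappa$ is well defined.

Given $u^1,\dots,u^m\in\WW$, use the same times for all of them. The matrix $[\kappa(u^k,u^l)]$ then arises from the positive matrix with all entries $\one$ by alternately applying a map $X\mapsto D^*XD$, with $D$ diagonal, and applying some $\phi_t$ entrywise. It is therefore positive. Hence there is a Hilbert space $K$ with a total family of vectors $[u,h]$, for $u\in\WW$ and $h\in H$, such that
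\[
\big\la[u,h],[v,h']\big\ra=\la h,\kappa(u,v)h'\ra .
\]
Let $K_t$ be the closed span of the $[u,h]$ with $u\in\WW_t$. We identify $K_0$ with $H$ through $[u,h]\mapsto u(0)h$.

Let $a^{(t)}u$ be the function obtained from $u$ by multiplying its value at $t$ on the left by $a$. For $u,v\in\WW_t$ we may take $t_n=t$, and then $\kappa(a^{(t)}u,b^{(t)}v)$ is given by \eqref{eqnkernel} with innermost product $u_n^*a^*bv_n$. It is thus a normal linear function of $a^*b$. It follows that the vector $[b^{(t)}v,h]\in K_t$ is linear in $b$, and that $[v,h]\mapsto[b^{(t)}v,h]$ preserves inner products when $b$ is unitary. Since the unitaries span $\AAA$, the formula
\[
j_t(b)[v,h]=[b^{(t)}v,h]\qquad(v\in\WW_t,\ h\in H)
\]
defines a bounded operator on $K_t$ for every $b\in\AAA$. The same observation shows that $j_t$ is a unital *-representation on $K_t$ whose coefficients on a total set are normal, so $j_t$ is normal. Extend $j_t(b)$ by zero on $K_t^\perp$, so that $p_t$ is the projection onto $K_t$.

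Property (1) is clear, and (3) holds because $[u,h]=j_{t_n}(u_n)\cdots j_{t_0}(u_0)h$. For (2), let $s<t$ and $u,v\in\WW_s$. Taking $t_{n-1}=s$ and $t_n=t$ in \eqref{eqnkernel} gives $\kappa(u,a^{(t)}v)=\kappa(u,\phi_{t-s}(a)^{(s)}v)$, which is \eqref{eqnmarkov}.
\end{proof}

\subsection{Measurability and Moments}
We need two properties of the flow.

\begin{lemma}\label{lemmeasurable}
The space $K$ is separable, and $t\mapsto j_t(a)\xi$ is measurable for all $a\in\AAA$ and $\xi\in K$.
\end{lemma}

\begin{proof} \
\begin{enumerate}
\item We first claim that
\begin{equation}\label{eqnright}
\lim_{r\downarrow t}j_r(a)\xi=j_t(a)\xi\qquad\text{for }\xi\in p_tK .
\end{equation}
We may assume $a$ is unitary. Then $j_r(a)\xi$ has norm $\|\xi\|$ for all $r\ge t$, so by \eqref{eqnmarkov}
\[
\|j_r(a)\xi-j_t(a)\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\big\la j_t(a)\xi,\;j_t(\phi_{r-t}(a))\xi\big\ra .
\]
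This tends to $0$, since $\phi_{r-t}(a)\to a$ ultraweakly and $j_t$ is normal.

\item Choose a countable ultraweakly dense set $D\subset\AAA$. Let $K'$ be the smallest closed subspace which contains $H$ and is invariant under the operators $j_r(d)$ with $r$ rational and $d\in D$. Then $K'$ is separable, and by normality it is invariant under $j_r(\AAA)$ for rational $r$. By \eqref{eqnright}, $j_t(\AAA)$ maps $K'\cap p_tK$ into itself for every $t$. By induction on $n$, $K'$ contains the vectors in Proposition \ref{propflow}(3), so $K'=K$.

\item Fix $\xi\in K$. The function $t\mapsto\|p_t\xi\|^2$ is increasing, hence continuous off a countable set. At a point of continuity $t$ we have $\|(p_r-p_t)\xi\|^2=\|p_r\xi\|^2-\|p_t\xi\|^2\to0$ as $r\downarrow t$. So by \eqref{eqnright},
\[
j_r(a)\xi=j_r(a)p_t\xi+j_r(a)(p_r-p_t)\xi\longrightarrow j_t(a)p_t\xi=j_t(a)\xi .
\]
Thus $t\mapsto j_t(a)\xi$ is, off a countable set, the pointwise limit of the step functions $t\mapsto j_{\lceil nt\rceil/n}(a)\xi$. \qedhere
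\end{enumerate}
\end{proof}

\begin{lemma}\label{lemmoments}
Given $t_1,\dots,t_n\ge0$, in any order, and $a_1,\dots,a_n\in\AAA$, there is $c\in\AAA$ such that
\[
p_0\,j_{s+t_1}(a_1)\cdots j_{s+t_n}(a_n)\,p_0=j_0(\phi_s(c))\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
Since $p_0\le p_s$, we may insert a factor $p_s=j_{s+0}(\one)$ at each end of the product, and so assume $t_1=t_n=0$. We show by induction on $n$ that the product then equals $j_s(c)$ for some $c$ independent of $s$. The lemma follows from this and \eqref{eqnmarkov}.

The case $n\le2$ is clear. If $n\ge3$, choose $k$ with $1<k<n$ and $t_k$ maximal, and let $r=\max(t_{k-1},t_{k+1})\le t_k$. Both neighbors of the $k$th factor absorb $p_{s+r}$, so by \eqref{eqnmarkov} that factor may be replaced by $j_{s+r}(\phi_{t_k-r}(a_k))$. It then merges with a neighbor having the same time index. The result is a shorter product of the same form, whose data do not depend on $s$.
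\end{proof}

\section{Continuous Dilations through Translation}\label{seccontinuous}

We now replace each operator of the flow by its orbit. Let $\Hh=L^2([0,\infty);K)$, a separable Hilbert space, and let $V:L^2([0,\infty);H)\to\Hh$ be the inclusion. On either space let $S_t$ be the right shift: $(S_tf)(s)=f(s-t)$ for $s\ge t$, and $(S_tf)(s)=0$ for $s<t$. The $S_t$ form a strongly continuous semigroup of isometries, and $S_tV=VS_t$.

\begin{definition}
Using Lemma \ref{lemmeasurable}, define *-homomorphisms $J_t:\AAA\to B(\Hh)$ by
\[
(J_t(a)f)(s)=j_{s+t}(a)f(s),
\]
and write $J=J_0$. Let $\MM_0$ be the *-algebra generated by $\one$ and all the $J_t(a)$. The \textbf{orbit algebra} $\MM$ is the weak closure of $\MM_0$. For $x\in\MM$ put $\alpha_t(x)=S_t^*xS_t$.
\end{definition}

\begin{theorem}\label{thmcontinuous}
There is a map $E:\MM\to\AAA$ such that $(\MM,J,E,\{\alpha_t\})$ is a strong E$_0$-dilation of $(\AAA,\{\phi_t\})$.
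\end{theorem}

\begin{proof} \
\begin{enumerate}
\item \emph{The semigroup.} The projection $S_tS_t^*$ is multiplication by the indicator of $[t,\infty)$, so it commutes with $\MM$. Hence $\alpha_t$ is a normal unital *-homomorphism on $\MM$. It sends $J_r(a)$ to $J_{r+t}(a)$, so it maps $\MM$ into $\MM$. Since $\{S_t\}$ is a semigroup and $\la f,\alpha_t(x)g\ra=\la S_tf,xS_tg\ra$ is continuous in $t$, the $\alpha_t$ form an E$_0$-semigroup.

\item \emph{The embedding.} If $a_n\to a$ ultraweakly in $\AAA_1$, then by dominated convergence
\[
\la f,J(a_n)g\ra=\int_0^\infty\la f(s),j_s(a_n)g(s)\ra\,ds\longrightarrow\la f,J(a)g\ra .
\]
As $\AAA_1$ is metrizable, $J$ is normal.

\item \emph{An element is determined by its orbit.} Let $\Phi(a)=V^*J(a)V$. This is a normal contraction, and by \eqref{eqnmarkov} $\Phi(a)$ is multiplication by $s\mapsto\phi_s(a)$ on $L^2([0,\infty);H)$. Define isometries $W_\epsilon:H\to L^2([0,\infty);H)$ by $W_\epsilon h=\epsilon^{-1/2}\chi_{[0,\epsilon]}h$. Then, in the weak operator topology,
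\begin{equation}\label{eqnaverage}
W_\epsilon^*\,\Phi(a)\,W_\epsilon=\frac1\epsilon\int_0^\epsilon\phi_s(a)\,ds\longrightarrow a\qquad(\epsilon\downarrow0).
\end{equation}
Hence $\Phi$ is isometric. Being normal and injective, it maps the ultraweakly compact set $\AAA_1$ homeomorphically onto an ultraweakly compact set.

\item \emph{The retraction.} We have $V^*V=\Phi(\one)$, so Lemma \ref{lemmoments} gives $V^*\MM_0V\subset\Phi(\AAA)$. Since $\Phi$ is isometric, $x\mapsto V^*xV$ sends the unit ball of $\MM_0$ into the compact set $\Phi(\AAA_1)$. By Kaplansky's theorem it does the same to the unit ball of $\MM$. We may therefore define a unital linear map $E:\MM\to\AAA$ by
\[
\Phi(E(x))=V^*xV .
\]
By step (3), $E$ is ultraweakly continuous on the unit ball, hence normal. By \eqref{eqnaverage}, $E(x)$ is the weak limit of $(VW_\epsilon)^*x(VW_\epsilon)$, so $E$ is completely positive. The definition of $\Phi$ gives $E\circ J=\id_\AAA$.

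\item \emph{The dilation identity.} For $a\in\AAA$, the operator $S_t^*\Phi(a)S_t$ is multiplication by $s\mapsto\phi_{s+t}(a)$, so it equals $\Phi(\phi_t(a))$. Thus for $x\in\MM$,
\[
\Phi\big(E(\alpha_t(x))\big)=S_t^*V^*xVS_t=S_t^*\Phi(E(x))S_t=\Phi\big(\phi_t(E(x))\big).
\]
Since $\Phi$ is injective, $E\circ\alpha_t=\phi_t\circ E$. \qedhere
\end{enumerate}
\end{proof}

\section{The Unital Theorem}\label{secunital}

The embedding $J$ need not be unital. The retraction, however, annihilates the missing projection $\one-J(\one)$. We are therefore free to place a second copy of $\AAA$ under that projection, and a tensor factor makes room for it.

\begin{proposition}\label{propunital}
Let $(\MM,J,E,\{\alpha_t\})$ be any strong E$_0$-dilation of $(\AAA,\{\phi_t\})$, and let $\omega$ be a normal state on $\AAA$. Put $q=\one-J(\one)$ and
\[
\Aa=\MM\wot\AAA,\qquad i(a)=J(a)\otimes\one+q\otimes a,\qquad \E=E\circ(\id\otimes\omega),\qquad \sigma_t=\alpha_t\otimes\id .
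\]
Then $(\Aa,i,\E,\{\sigma_t\})$ is a unital strong E$_0$-dilation of $(\AAA,\{\phi_t\})$.
\end{proposition}

\begin{proof}
The map $i$ is a sum of two normal *-homomorphisms with orthogonal ranges, so it is a normal *-homomorphism, and $i(\one)=\one$. The map $\E$ is normal, unital and completely positive. Since $E(q)=0$,
\[
\E(i(a))=E(J(a))+\omega(a)E(q)=a .
\]
The $\sigma_t$ form a semigroup of normal unital *-endomorphisms. For every $\nu\in\AAA_*$ we have
\[
(\id\otimes\nu)\circ\sigma_t=\alpha_t\circ(\id\otimes\nu),
\]
because both sides are normal and they agree on elementary tensors. Taking $\nu=\omega$ gives
\[
\E\circ\sigma_t=E\circ\alpha_t\circ(\id\otimes\omega)=\phi_t\circ\E .
\]
Taking $\nu$ arbitrary shows that $t\mapsto(\rho\otimes\nu)(\sigma_t(X))$ is continuous for all $\rho\in\MM_*$ and $X\in\Aa$. These functionals span a norm-dense subspace of $\Aa_*$ and the $\sigma_t$ are contractions, so $t\mapsto\sigma_t(X)$ is ultraweakly continuous.
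\end{proof}

\begin{theorem}[Gaebler]\label{thmmain}
Every CP$_0$-semigroup on a separable W$^*$-algebra has a unital strong dilation to an E$_0$-semigroup on a separable W$^*$-algebra.
\end{theorem}

\begin{proof}
Realize the algebra as a von Neumann algebra $\AAA$ on a separable Hilbert space $H$, and apply Proposition \ref{propunital} to the dilation of Theorem \ref{thmcontinuous}. The algebra $\Aa=\MM\wot\AAA$ acts on the separable space $\Hh\otimes H$.
\end{proof}

\begin{remark}
The only continuity of $\{\phi_t\}$ that we used is that $\phi_t(a)\to a$ ultraweakly as $t\downarrow0$. It entered in \eqref{eqnright} and \eqref{eqnaverage}.
\end{remark}

\begin{remark}
The von Neumann subalgebra of $\Aa$ generated by the $\sigma_t(i(\AAA))$ is invariant under $\{\sigma_t\}$. By restricting to it, one may arrange that the dilation algebra is generated by the translates of $i(\AAA)$, as in \cite{GaeblerThesis}. We do not claim that the result is isomorphic to the Sauvageot dilation, whose further structure plays no part in the statement of the theorem.
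\end{remark}

\end{document}
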